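\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newcommand{\RR}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{Inscribing 3-polytopes in a cubic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every convex 3-polytope has a combinatorially equivalent copy with all
its vertices on the cubic surface $xyz=1$. No quadric has this
property, and no closed $C^2$ convex surface of positive curvature has it.
\end{abstract}

\section{Introduction}

All polytopes in this paper are convex. A \emph{realization} of a
polytope is a polytope with the same face lattice. A polytope is
\emph{inscribable} in a surface if it has a realization whose vertices
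all lie on this surface. A surface in $\RR^3$ is \emph{universal} if
every 3-polytope is inscribable in it.

In 1832 Steiner~\cite[Problem 77]{Ste32} asked whether every 3-polytope
is inscribable in a sphere, or in some other surface of degree two.
Steinitz~\cite{Ste28} showed that the sphere is not universal. Much is
now known about polytopes inscribed in the sphere~\cite{CS,HRS92,Riv96},
in other quadrics~\cite{DMS20}, and in general convex bodies~\cite{GP};
see~\cite{PZ} for a survey. If one asks for tangent edges instead of
inscribed vertices, then any smooth strictly convex body works for all
3-polytopes~\cite{Sch92}. For vertices, the existence of a universal
convex surface was asked on MathOverflow and proved by Ivanov.

\begin{theorem}[Ivanov, see {\cite[Section 4]{PZ}}]\label{th:ivanov}
There is a convex body whose boundary is universal.
\end{theorem}

This body is the convex hull of a ball and of infinitely many tiny
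polytopes, one of each combinatorial type. Theorem~\ref{th:ivanov} thus
leaves open what becomes of Steiner's problem beyond degree two: is some
\emph{algebraic} surface universal, and if so, what is the least
possible degree? To our knowledge no universal algebraic surface was
known. We answer both questions. Let
\[
S=\{(x,y,z)\in\RR^3 : xyz=1,\ x,y,z>0\}.
\]
This surface bounds a strictly convex region.

\begin{theorem}\label{th:main}
Every 3-polytope is inscribable in $S$. No algebraic surface of degree
at most two is universal.
\end{theorem}

The surface $S$ is analytic and has positive curvature, but it is not
compact. This cannot be avoided, because Steinitz's theorem extends from
the sphere to all closed convex surfaces of positive curvature.

\begin{theorem}\label{th:closed}
If the boundary of a convex body is of class $C^2$ and has positive
Gaussian curvature everywhere, then it is not universal.
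\end{theorem}

In logarithmic coordinates $S$ is a plane, and the large caps cut from
$S$ by planes look like homothetic triangles. Empty homothetic triangles
are described by Schnyder woods~\cite{BGHI10,Sch89}. The idea of turning
such order-theoretic data into a convex hull by exponentiating the
coordinates is due to Bayer, Peeva and Sturmfels~\cite{BPS98,BS98}. For
simplicial polytopes, these ingredients essentially suffice for the first
part of Theorem~\ref{th:main}. The difficulty comes from the larger
faces, which must be exactly planar while their vertices stay exactly on
$S$. We use Felsner's Schnyder woods for 3-connected plane
graphs~\cite{Fel01}, and the flats of the corresponding orthogonal
surfaces~\cite{FZ08,Mil02}, to obtain an approximate solution, which we
then perturb into an exact one. Section~\ref{sec:cubic} proves
Theorem~\ref{th:main}, and Section~\ref{sec:closed} proves
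Theorem~\ref{th:closed}.

\section{Polytopes inscribed in a cubic surface}\label{sec:cubic}

A cube with one corner cut off is a classical example of a polytope that
is not inscribable in the sphere (see~\cite{Bow}). It also rules out all
other quadrics, convex or not.

\begin{lemma}\label{lem:quadric}
No nonzero polynomial of degree at most two vanishes at all ten vertices
of a realization of the cube with one corner cut off.
\end{lemma}
\begin{proof}
Let $f_i=0$, for $i=1,2,3$, be the planes of the three pentagons, and let
$g_i=0$ be the plane of the quadrilateral opposite to the $i$th pentagon.
List first the four vertices on $g_1=0$, then the three other vertices
inherited from the cube, and then the three vertices of the triangle.
Polynomials of degree at most two form a space of dimension ten. It is
therefore enough to find, for each vertex, such a polynomial that
vanishes at all earlier vertices but not at this one.

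No three vertices are collinear. So for any three vertices there is an
affine function that vanishes at the first two and not at the third. For
the first four vertices of the list, take a product of two such
functions. For the next three, take the product of $g_1$ and one such
function. Finally, $f_ig_i$ vanishes at every vertex except the vertex of
the triangle that is not on the $i$th pentagon.
\end{proof}

This proves the second part of Theorem~\ref{th:main}. For the first part
we need a suitable outer face. Recall that the graph of a 3-polytope is
simple, planar and 3-connected, that the dual of such a graph has the same
properties, and that two faces meet in an edge, in a vertex, or not at
all. The next proof uses Mader's argument on atoms~\cite{Mad71}.

\begin{lemma}\label{lem:face}
Every simple 3-connected plane graph $G$ has a face of length at most five
such that contracting all but three of its edges gives a simple
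3-connected plane graph.
\end{lemma}
\begin{proof}
We may assume that no face is a triangle, so the dual graph $H$ has
minimum degree at least four. It suffices to find a vertex $v$ of $H$ of
degree at most five that lies in no 3-cut. Indeed $H-v$ is then
3-connected, so $H$ remains 3-connected when we delete all but three of
the edges at $v$, and deletion is dual to contraction. If $H$ has no
3-cut, Euler's formula provides $v$.

Otherwise choose a 3-cut $X$ and a component $A$ of $H-X$ with $|A|$
minimum. Then $|A|\ge2$. Another component of $H-X$ is adjacent to all
of $X$, so $H[A\cup X]$ remains planar when $X$ is completed to a
triangle. Hence at most $3|A|$ edges meet $A$. Some of them have an end
in $X$, so $A$ contains a vertex of degree at most five.

It remains to show that no 3-cut $Y$ meets $A$. Suppose that one does.
Let $\bar A=V(H)\setminus(A\cup X)$, and split $H-Y$ into nonempty sets
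$B$ and $\bar B$ with no edge between them. Both have size at least
$|A|$. If $A\cap B\neq\emptyset$, the minimality of $A$ gives
\[
|Y\cap A|+|X\cap Y|+|X\cap B|\ge4 .
\]
Then $|Y\cap\bar A|+|X\cap Y|+|X\cap\bar B|\le2$, so
$\bar A\cap\bar B=\emptyset$. Moreover $|Y\cap A|>|X\cap\bar B|$. Thus
$|\bar B|=|A\cap\bar B|+|X\cap\bar B|<|A|$, a contradiction. The same
holds for $A\cap \bar B$, so $A\subseteq Y$ and $|Y\setminus A|\le1$.
Now either $B\subseteq X$, or $(X\cap B)\cup(Y\setminus A)$ is a cut. In
both cases $|X\cap B|\ge2$. Likewise $|X\cap\bar B|\ge2$, which
contradicts $|X|=3$.
\end{proof}

\begin{proposition}\label{prop:main}
For every simple 3-connected plane graph $G$, there are points $p_v\in S$,
one for each vertex $v$, and affine functions $\varphi_F$, one for each
face $F$, such that:
\begin{itemize}
\item[(a)] $\varphi_F(p_v)=0$ if $v$ is a vertex of $F$.
\item[(b)] $\varphi_F(p_v)>0$ otherwise.
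\end{itemize}
\end{proposition}

Let us check that this implies the first part of Theorem~\ref{th:main}.
By (a) and (b) the points $p_v$ are distinct. By strict convexity of $S$
they are all vertices of their convex hull $P$. Each face $F$ of $G$
gives a facet of $P$ with the same vertices. Each edge of $G$, being the
intersection of two faces, gives an edge of $P$. The boundary of the
facet given by $F$ is therefore the boundary cycle of $F$, and all the
adjacent facets also come from faces of $G$. Since the dual graph of $P$
is connected, $P$ has no other facet.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take the face given by Lemma~\ref{lem:face} as the outer face, and let
$G'$ be the contracted graph. Let $a_1,a_2,a_3$ be its outer vertices in
clockwise order. Each $a_k$ comes from a path $W_k$ of $G$ with at most
three vertices. The graphs $G$ and $G'$ have the same inner vertices, and
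we identify their inner faces. Colors $k\in\{1,2,3\}$ are taken modulo
three. Whatever we state for color $1$ also holds for colors $2$ and $3$,
after a cyclic shift of all the colors and coordinates.

\paragraph{Step 1: the Schnyder wood.}
By Felsner's results (\cite{Fel01}, see also~\cite[Chapter 2]{Fel04}),
each inner edge of $G'$ can be given one or both directions, and each of
these directions a color, so that the following holds.
\begin{itemize}
\item[(S1)] Each inner vertex $v$ has exactly three outgoing edges
  $e_1(v),e_2(v),e_3(v)$. They have colors $1,2,3$ and appear in
  clockwise order. An edge strictly inside the clockwise sector from
  $e_{k+1}(v)$ to $e_{k-1}(v)$ enters $v$ with color $k$. The inner edges
  at $a_k$ are directed only towards $a_k$, with color $k$.
\item[(S2)] Following color $k$ from an inner vertex $v$ gives a path
  $P_k(v)$ to $a_k$. The three paths meet only at $v$. They cut the outer
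  triangle into three closed regions, where $R_k(v)$ is the one bounded
  by $P_{k+1}(v)$, $P_{k-1}(v)$ and the edge $a_{k+1}a_{k-1}$. We let
  $R_k(a_k)$ be the whole triangle, and $R_k(a_{k\pm1})$ be the edge
  $a_{k+1}a_{k-1}$.
\item[(S3)] If $u\in R_k(v)$, then $R_k(u)\subseteq R_k(v)$.
\item[(S4)] Give the angle of an inner face $F$ at a vertex $v$ the
  \emph{label} $k$ such that $F\subseteq R_k(v)$. Then every inner face
  has angles of all three labels.
\end{itemize}

If $F$ has label $k$ at $v$, then (S3) gives $R_k(u)\subseteq R_k(v)$ for
every vertex $u$ of $F$. Hence all the vertices at which $F$ has label
$k$ have the same $k$th region. We denote it by $R_k(F)$. It is the
whole triangle if and only if $a_k\in F$. If $F$ has another label at
$u$, then $R_k(u)$ does not contain $F$. Writing $|R|$ for the number of
faces in a region $R$, we get
\begin{equation}\label{eq:angle}
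|R_k(v)|=|R_k(F)|\quad\text{and}\quad |R_i(v)|<|R_i(F)|\ \text{ for } i\ne k,
\qquad\text{if $F$ has label $k$ at $v$.}
\end{equation}

Let $R=R_k(v)$, where $v$ is an inner vertex or $v=a_k$. The vertices and
inner faces whose $k$th region is $R$ form a \emph{flat} of color $k$. If
$v$ is an inner vertex, we call the flat \emph{inner}. Otherwise we call
it \emph{outer}, and we replace its only vertex $a_k$ by the vertices of
$W_k$. The inner angles at these vertices get label $k$.

\begin{claim}\label{cl:flat}
The vertices and faces of a flat of color $1$ can be listed without
repetition as $w_1,\dots,w_r$ and $F_1,\dots,F_s$ so that:
\begin{itemize}
\item[(i)] There are indices $1=j_0\le j_1\le\dots\le j_r=s$ such that
  the faces with label $1$ at $w_q$ are $F_{j_{q-1}},\dots,F_{j_q}$.
\item[(ii)] $|R_2(F_j)|$ strictly decreases and $|R_3(F_j)|$ strictly
  increases with $j$.
\item[(iii)] If the flat is inner, $|R_2(w_q)|$ strictly decreases and
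  $|R_3(w_q)|$ strictly increases with $q$.
\end{itemize}
\end{claim}

Consider first an inner flat, with region $R$. For each of its vertices
$w$, the boundary of $R$ minus the edge $a_2a_3$ is the path
$P_2(w)\cup P_3(w)$. If a vertex of this path lies between two vertices
of the flat, then its paths of colors $2$ and $3$ follow the same
boundary, so it belongs to the flat. The vertices of the flat thus form a
subpath $w_1,\dots,w_r$, which we number from $a_2$ towards $a_3$. We
have $w_qw_{q+1}=e_3(w_q)=e_2(w_{q+1})$. The face along this edge that is
outside $R$ has label $2$ at $w_q$ and label $3$ at $w_{q+1}$, so
\eqref{eq:angle} gives (iii). For the outer flat, let $w_1,\dots,w_r$ be
the path $W_1$, starting at the end next to $W_2$.

In both cases, list the angles of label $1$ at $w_1$, then at $w_2$, and
so on, turning clockwise at each vertex. The last angle at $w_q$ and the
first angle at $w_{q+1}$ lie in the same face, which we list only once.
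This gives a sequence $F_1,\dots,F_s$ that consists of the faces of the
flat and satisfies (i). By (S1), the faces $F_j$ and $F_{j+1}$ are
separated by an edge $e_1(u)$. At $u$, the face $F_j$ has label $3$ and
the face $F_{j+1}$ has label $2$. Now \eqref{eq:angle} gives (ii). In
particular the faces $F_j$ are distinct, and Claim~\ref{cl:flat} follows.

\paragraph{Step 2: an approximate solution.}
We introduce a real unknown $\xi_{v,k}$ for each inner vertex $v$ and
color $k$. We also introduce an unknown $\eta_{F,k}$ for each inner face
$F$ and color $k$ such that $a_k\notin F$. Let $Z$ be the vector of all
these unknowns. Let $L$ be the linear map that sends $Z$ to the list of
the following numbers:
\begin{align*}
&\xi_{v,k}-\eta_{F,k} &&\text{for each angle $(v,F)$ at an inner vertex, where $k$ is its label,}\\
&\xi_{v,1}+\xi_{v,2}+\xi_{v,3} &&\text{for each inner vertex $v$.}
\end{align*}

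\begin{claim}\label{cl:onto}
The map $L$ is surjective.
\end{claim}

By Claim~\ref{cl:flat}(i), the angles of label $k$ in an inner flat of
color $k$ form a tree on the vertices and faces of this flat. Different
flats involve different unknowns. So the numbers of the first kind can be
given arbitrary values. They do not change if we add a constant to all
the unknowns of a flat. By doing so, we can add to the numbers of the
second kind any function of the form
\[
v\longmapsto \psi_1(R_1(v))+\psi_2(R_2(v))+\psi_3(R_3(v)).
\]
Fix an inner vertex $u$. Let $\psi_1(R)$ be $0$ if $u$ is in the interior
of $R$, and $-1$ otherwise. Let $\psi_2(R)=\psi_3(R)$ be $1$ if $u\in R$,
and $0$ otherwise. By (S2), the resulting function has value $1$ if
$u\in P_1(v)$, and $0$ otherwise. Order the inner vertices by the length
of $P_1(v)$. As $u$ varies, these functions form a triangular matrix with
ones on the diagonal. This proves Claim~\ref{cl:onto}.

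Let $M$ be a linear right inverse of $L$, and let $\|M\|$ be its operator
norm for the maximum norms. Fix $t>4$ so large that
\begin{equation}\label{eq:t}
\|M\|\cdot\bigl|\log(1-2e^{2-t})\bigr|\le1 .
\end{equation}
Let $f$ be the number of inner faces, and define $Z^0$ by
\[
\xi^0_{v,k}=t\,\bigl(|R_k(v)|-f/3\bigr),\qquad
\eta^0_{F,k}=t\,\bigl(|R_k(F)|-f/3\bigr).
\]
By (S2) and \eqref{eq:angle} we have $LZ^0=0$. Let $\mathcal B$ be the
box $\|Z-Z^0\|_\infty\le1$. For $Z\in\mathcal B$, each inner vertex $v$
and each inner face $F$, we set
\[
p_v=(e^{\xi_{v,1}},e^{\xi_{v,2}},e^{\xi_{v,3}}),\qquad
\varphi_F(x,y,z)=c_{F,1}\,x+c_{F,2}\,y+c_{F,3}\,z-1,
\]
where $c_{F,k}=e^{-\eta_{F,k}}$ if $a_k\notin F$. The other coefficients
are defined in the next step.

\paragraph{Step 3: the outer face.}
For a small $\epsilon>0$, we give the outer face the affine function
$\epsilon^{-2}-x-y-z$. All limits below are for $\epsilon\to0$ with $t$
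fixed, and they are uniform in $Z\in\mathcal B$.

\begin{claim}\label{cl:outer}
For all sufficiently small $\epsilon$, the points $p_w\in S$ of the outer
vertices of $G$, and the coefficients $c_{F,k}$ with $a_k\in F$, can be
chosen as continuous functions of $Z\in\mathcal B$ so that:
\begin{itemize}
\item[(i)] Condition (a) holds at every outer vertex.
\item[(ii)] These coefficients are $(1+o(1))\,\epsilon^2$. For $w\in W_k$,
  the $k$th coordinate of $p_w$ is $(1+o(1))\,\epsilon^{-2}$.
\item[(iii)] Along the vertices $w_1,\dots,w_r$ of the outer flat of color
  $1$, the ratio $y/x$ strictly decreases and the ratio $z/x$ strictly
  increases.
\end{itemize}
\end{claim}

For $\sigma$ in a bounded interval and $\epsilon$ near $0$, the equation
$\kappa+2\epsilon^3\kappa^{-1/2}\cosh\sigma=1$ has a smooth solution
$\kappa=\kappa(\sigma,\epsilon)$ with $\kappa(\sigma,0)=1$. The point
\[
\gamma(\sigma)=\bigl(\epsilon^{-2}\kappa,\ \epsilon\kappa^{-1/2}e^{\sigma},\
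\epsilon\kappa^{-1/2}e^{-\sigma}\bigr)
\]
lies on $S$ and on the plane $x+y+z=\epsilon^{-2}$. We place the vertex
$w_q$ of $W_1$ at $\gamma(\sigma_q)$, for values
$\sigma_1>\dots>\sigma_r$ chosen as follows.

Let $F$ be the inner face along an edge $w_qw_{q+1}$. It contains no other
outer vertex, so $c_{F,2}$ and $c_{F,3}$ are already defined. Using
$1=\epsilon^2(x+y+z)$, we get
\[
\varphi_F(\gamma(\sigma))=\epsilon^{-2}\kappa\,
\bigl(c_{F,1}-\epsilon^2+\epsilon^3h_F(\sigma)\bigr),
\]
where
\[
h_F(\sigma)=\kappa^{-3/2}\bigl((c_{F,2}-\epsilon^2)e^{\sigma}
+(c_{F,3}-\epsilon^2)e^{-\sigma}\bigr).
\]
So one value of $c_{F,1}$ makes $\varphi_F$ vanish at both ends of the
edge, provided that
\begin{equation}\label{eq:h}
h_F(\sigma_q)=h_F(\sigma_{q+1}).
\end{equation}
For $\epsilon=0$, the function $h_F$ is a positive multiple of
$\cosh(\sigma-\mu_q)$, where $\mu_q=\frac12\log(c_{F,3}/c_{F,2})$. In this
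case \eqref{eq:h} holds when $\sigma_q+\sigma_{q+1}=2\mu_q$.

Recall that $r\le3$. If $r=1$, take $\sigma_1=0$. If $r=2$, take
$\sigma_2=\mu_1-1$. If $r=3$, the two faces are distinct, so
$\mu_1>\mu_2$ by Claim~\ref{cl:flat}(ii), and we take
$\sigma_2=(\mu_1+\mu_2)/2$. For $\epsilon=0$, the equations \eqref{eq:h}
then have the simple roots $\sigma_1=2\mu_1-\sigma_2>\sigma_2$ and, if
$r=3$, $\sigma_3=2\mu_2-\sigma_2<\sigma_2$. By the implicit function
theorem and the compactness of $\mathcal B$, these roots persist for small
$\epsilon$ and depend continuously on $Z$. At $\gamma(\sigma)$ we have
$y/x=\epsilon^3\kappa^{-3/2}e^{\sigma}$ and
$z/x=\epsilon^3\kappa^{-3/2}e^{-\sigma}$, which gives (iii). We place
$W_2$ and $W_3$ in the same way.

If an inner face $F$ meets only one path $W_k$, we define $c_{F,k}$ by the
equation $\varphi_F(p_w)=0$ for a vertex $w$ of $F$ in $W_k$. By
\eqref{eq:h}, the choice of $w$ does not matter. If $F$ meets two of the
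paths, it has exactly two outer vertices, one in each. They give two
linear equations for its two missing coefficients. In both cases, take
the numbers $\epsilon^{-2}c_{F,k}$ as unknowns. The matrix of the system
tends to the identity, and the right-hand sides tend to $1$. This proves
Claim~\ref{cl:outer}.

\paragraph{Step 4: condition (a).}
Consider an angle $(v,F)$ of label $k$ at an inner vertex, and a color
$i\neq k$. We have
\begin{equation}\label{eq:small}
0<c_{F,i}\,e^{\xi_{v,i}}\le e^{2-t}\qquad\text{for all }Z\in\mathcal B.
\end{equation}
If $a_i\notin F$, this follows from \eqref{eq:angle}. If $a_i\in F$, it
holds for small $\epsilon$ by Claim~\ref{cl:outer}(ii). The equation
$\varphi_F(p_v)=0$ can therefore be written as
\[
\xi_{v,k}-\eta_{F,k}=\log\Bigl(1-\sum_{i\ne k}c_{F,i}\,e^{\xi_{v,i}}\Bigr).
\]
The condition $p_v\in S$ reads $\xi_{v,1}+\xi_{v,2}+\xi_{v,3}=0$.
Together these equations form a system $LZ=E(Z)$, where $E$ is continuous
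on $\mathcal B$. By \eqref{eq:t} and \eqref{eq:small}, the map
$Z\mapsto Z^0+ME(Z)$ sends $\mathcal B$ into itself. By Brouwer's theorem
it has a fixed point $Z$, and this point satisfies $LZ=E(Z)$. With
Claim~\ref{cl:outer}(i), all the points $p_v$ now lie on $S$, and (a)
holds.

\paragraph{Step 5: condition (b).}
We begin with the pairs for which the leading term of $\varphi_F(p_v)$
does not determine the sign.

\begin{claim}\label{cl:tie}
Condition (b) holds for a vertex and a face that belong to a common flat.
\end{claim}

Take a flat of color $1$, with the notation of Claim~\ref{cl:flat}. Along
$F_1,\dots,F_s$, the coefficient $c_{F_j,2}$ strictly increases and
$c_{F_j,3}$ strictly decreases. This follows from
Claim~\ref{cl:flat}(ii) and $t>4$. For the outer flat we also use that
$c_{F_1,2}$ and $c_{F_s,3}$, the only ones of these coefficients that
come from Step~3, tend to $0$. Along $w_1,\dots,w_r$, the ratio $y/x$
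strictly decreases and $z/x$ strictly increases. This follows from
Claim~\ref{cl:flat}(iii) and $t>4$, or from Claim~\ref{cl:outer}(iii).
Hence, for each $j<s$, the function
\[
\frac{\varphi_{F_{j+1}}-\varphi_{F_j}}{x}
=(c_{F_{j+1},1}-c_{F_j,1})+(c_{F_{j+1},2}-c_{F_j,2})\,\frac yx
+(c_{F_{j+1},3}-c_{F_j,3})\,\frac zx
\]
strictly decreases along $p_{w_1},\dots,p_{w_r}$. By (a), it vanishes at
$p_{w_m}$, where $m$ is defined by $j_{m-1}\le j<j_m$.

Now fix $q$. If $j\ge j_q$, then $m>q$, so
$\varphi_{F_{j+1}}(p_{w_q})>\varphi_{F_j}(p_{w_q})$. If $j<j_{q-1}$, then
$m<q$, and the reverse inequality holds. Since $\varphi_{F_j}(p_{w_q})=0$
for $j_{q-1}\le j\le j_q$, this number is positive for every other $j$.
This proves Claim~\ref{cl:tie}.

Finally, let $v$ be any vertex that is not on a face $F$. If $F$ is the
outer face, then $v$ is an inner vertex and $p_v$ stays bounded, so (b)
holds for small $\epsilon$. Assume that $F$ is an inner face. Its three
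coefficients $c_{F,k}$ are positive.

Suppose that $v\in W_k$. If $a_k\in F$, then Claim~\ref{cl:tie} applies.
Otherwise $c_{F,k}$ is bounded away from $0$, and $\varphi_F(p_v)$ tends
to infinity by Claim~\ref{cl:outer}(ii).

Suppose that $v$ is an inner vertex, and choose $k$ such that
$F\subseteq R_k(v)$. Then $R_k(F)\subseteq R_k(v)$ by (S3), and in
particular $a_k\notin F$. If the two regions are equal, then
Claim~\ref{cl:tie} applies. Otherwise $|R_k(v)|\ge|R_k(F)|+1$, so
$\varphi_F(p_v)\ge e^{t-2}-1>0$. Thus (b) holds in all cases.
\end{proof}

\section{Closed surfaces of positive curvature}\label{sec:closed}

Steinitz's argument for the sphere~\cite{Ste28} assigns an angle to each
edge, so that the angles around each vertex add up to $2\pi$. On another
surface, the two ends of an edge get different angles. We show that the
difference is small for short edges, and that the long edges contribute
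only a bounded amount.

\begin{proof}[Proof of Theorem~\ref{th:closed}]
Let $K$ be the convex body. It is strictly convex. For $u\in\partial K$,
let $T_u^*$ be the space of linear forms on the tangent plane at $u$. We
measure angles in $T_u^*$ with the metric dual to the second fundamental
form.

Let $P$ be a 3-polytope inscribed in $\partial K$. For an edge $e=uv$,
consider the two linear forms given by the outer normals of the facets at
$e$. Let $\theta_u(e)$ be the angle between their restrictions in
$T_u^*$. The tangent plane at $u$ meets $P$ only at $u$, so the normal of
$K$ at $u$ lies in the interior of the normal cone of $P$ at $u$. The
restrictions of the facet normals therefore go once around the origin of
$T_u^*$, and
\begin{equation}\label{eq:sum}
\sum_{e\ni u}\theta_u(e)=2\pi .
\end{equation}

For distinct $u,v\in\partial K$, let $N_{uv}$ be the plane of linear forms
$\lambda$ on $\RR^3$ with $\lambda(u)=\lambda(v)$. The restriction maps
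from $N_{uv}$ to $T_u^*$ and to $T_v^*$ are isomorphisms. Recall that a
linear isomorphism of Euclidean planes multiplies angles by at most its
condition number.

\begin{claim}\label{cl:short}
There is a $\delta>0$, depending only on $K$, such that
$\theta_u(e)\le\frac32\theta_v(e)$ for every edge $e=uv$ of length less
than $\delta$.
\end{claim}

By compactness, it suffices to show that the condition number of the
induced map $T_u^*\to T_v^*$ tends to $1$ when $u$ and $v$ tend to a
common point. In suitable affine coordinates at this point, $\partial K$
is the graph of a $C^2$ function $\phi$ whose Hessian at the origin is the
identity. The second fundamental form is proportional to the Hessian of
$\phi$. Identify the points of the surface with their projections to
$\RR^2$, and write $v=u+d\,\omega$ with $d>0$ and $|\omega|=1$. On the
surface, a form $\lambda\in N_{uv}$ becomes a function
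$g(p)=a\cdot p+b\,\phi(p)$ with $g(u)=g(v)$. Taylor's formula gives
\[
\nabla g(v)-\nabla g(u)=bd\,(\omega+o(1)),\qquad
\nabla g(u)\cdot\omega=-\tfrac12\,bd\,(1+o(1)),
\]
where the error terms do not depend on $\lambda$. Thus
\[
\nabla g(v)=\nabla g(u)-2(\nabla g(u)\cdot\omega)\,\omega+o(|\nabla g(u)|).
\]
The map is a reflection up to an error that tends to $0$, and
Claim~\ref{cl:short} follows.

Again by compactness, the maps $N_{uv}\to T_u^*$ with $|u-v|\ge\delta$
have bounded condition numbers. So for an edge of length at least
$\delta$, the angle $\theta_u(e)$ is at most a constant times the
Euclidean exterior dihedral angle $\beta(e)$. The sum
$\sum_e|e|\,\beta(e)$ equals $4\pi$ times the mean width of $P$, so it is
at most $4\pi$ times the diameter of $K$. Hence the angles $\theta_u(e)$
of all these long edges add up to at most a constant $C$ that depends only
on $K$.

Now take a simplicial 3-polytope with $n$ vertices, and stack a new vertex
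on each of its $2n-4$ facets. Suppose that $P$ is a realization of the
result. Every edge at a new vertex leads to an old one. Summing
\eqref{eq:sum} over the new vertices and using Claim~\ref{cl:short}, we
get $2\pi(2n-4)\le C+\frac32\cdot2\pi n$. This fails for $n>8+C/\pi$.
\end{proof}

\section{Conclusion}

The projective map $(x,y,z)\mapsto(x,y,z)/(1+x+y+z)$ sends $S$ to a
bounded convex piece of the cubic $xyz=(1-x-y-z)^3$. So the body in
Theorem~\ref{th:ivanov} can be taken to be bounded by this piece and one
triangle.

Steiner also asked about circumscribed polytopes, and a single cubic
suffices for them too. For small $\epsilon$, the polytope $P$ built in
Section~\ref{sec:cubic} has interior points with $xyz>8$, and hence an
interior point with $xyz=8$. After a diagonal linear map that preserves
$S$, this point is $(2,2,2)$. Polarity with respect to this point turns
the tangent planes of $S$ into the points of a fixed bounded convex
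surface. Up to a point reflection, it is a piece of the cubic
$27xyz=(2x+2y+2z-1)^3$. The polar of $P$ contains this surface, and each
of its facets is tangent to it. Every combinatorial type of 3-polytope
arises in this way.

Theorem~\ref{th:main} does not extend to higher dimensions.
Below~\cite{Bel02} (see also~\cite{Dob17}) proved that for every convex
polygon with rational vertices, there is a 4-polytope with a 2-face that
is projectively equivalent to this polygon in every realization. Given
$k$, choose the polygon so that its vertices lie on no curve of degree at
most $k$. If the 4-polytope, or an iterated pyramid over it, is inscribed
in a hypersurface of degree $k$, then the hypersurface contains the whole
plane of this face. So for $d\ge4$, every algebraic hypersurface of
$\RR^d$ that contains no 2-plane has a non-inscribable $d$-polytope.

In $\RR^3$, we do not know whether Theorem~\ref{th:closed} extends to
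closed analytic convex surfaces whose curvature vanishes somewhere, such
as $x^4+y^4+z^4=1$.

\end{document}
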